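\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{corA}{Corollary \ref{cor list}}
\newtheorem*{corB}{Corollary \ref{cor homotopy}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sc}{\mathbf{S}}

\title{K-contact 5-manifolds of non-negative total scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simply-connected closed 5-manifolds that carry a K-contact structure of non-negative total transverse scalar curvature, and we show that every such structure is homotopic, as an almost contact structure, to a Sasakian one. We also extend Koll\'ar's restrictions on the homology of positive Sasakian 5-manifolds to the K-contact case.
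\end{abstract}

\maketitle

\section{Introduction}

Let $\eta$ be a contact form on a closed 5-manifold $M$. A \emph{K-contact structure} consists of $\eta$ and a compatible complex structure $\Phi$ on $\xi=\ker\eta$ which is invariant under the Reeb flow. It is \emph{Sasakian} if $\Phi$ is integrable. Such a structure has a basic first Chern class $c_1^B$, and we call
\[
\Sc=\int_M c_1^B\wedge d\eta\wedge\eta
\]
its \emph{total transverse scalar curvature}. We have $\Sc\geq0$ whenever the associated Riemannian metric has average scalar curvature at least $-4$, see Section \ref{sect K}. By a theorem of A.-K.~Liu \cite{Liu} and of H.~Ohta and K.~Ono \cite{OO}, a symplectic 4-manifold with $c_1\cdot[\omega]>0$ is diffeomorphic to a K\"ahler surface. We answer the corresponding question for simply-connected K-contact 5-manifolds, including the borderline case $\Sc=0$.

By \emph{Koll\'ar's list} we mean the groups
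\[
0,\quad \Z_m^2\ (m\geq2),\quad \Z_2^{2g}\ (g\geq 2),\quad \Z_3^4,\quad \Z_3^6,\quad \Z_3^8,\quad \Z_4^4,\quad \Z_5^4 .
\]
Sections \ref{sect almost} and \ref{sect K} contain the background on 5-manifolds and Seifert bundles. In Sections \ref{sect surfaces} and \ref{sect homology} we use Seiberg--Witten theory on a resolution of the space of Reeb orbits to restrict the homology of $M$. In Section \ref{sect construct} we construct Sasakian structures which show that the restrictions are sharp. Together this gives a classification:

\begin{corA}
For a simply-connected closed 5-manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ has a K-contact structure with $\Sc\geq0$.
\item $M$ has a Sasakian structure with $\Sc>0$.
\item $W_3(M)=0$ and $H_2(M)\cong\Z^k\oplus\Z_m^{2g}$ for some $k\geq 0$ and $m,g\geq1$. If $k=0$, then this group belongs to Koll\'ar's list and is not $\Z_m^2$ with $m$ divisible by $30$.
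\end{enumerate}
\end{corA}

The construction also controls the first Chern class of $\xi$. This allows us to compare the structures and not only the manifolds:

\begin{corB}
On a simply-connected closed 5-manifold, every K-contact structure with $\Sc\geq0$ is homotopic, as an almost contact structure, to a Sasakian structure.
\end{corB}

Some hypothesis is necessary. C.~Boyer and K.~Galicki asked whether a simply-connected K-contact 5-manifold can fail to be Sasakian \cite[Open Problem 10.2.1]{BG}, and V.~Mu\~noz found such a manifold \cite{Mu2}, see also \cite{MR}. Our results confine this phenomenon to $\Sc<0$. Earlier, Boyer and Galicki had shown that closed K-contact Einstein manifolds are Sasakian \cite{BGE}. The list above was found by J.~Koll\'ar \cite{Ko1} for positive Sasakian structures, using algebraic geometry. Mu\~noz and A.~Tralle \cite{MT} constructed Sasakian structures on the manifolds of Theorem \ref{thm all levels}; what we add there is that they exist in every homotopy class. On the symplectic side, T.-J.~Li and S.~Ning \cite{LN} showed that connected divisors with $[\omega]\cdot(K+D)<0$ deform to K\"ahler pairs, and W.~Jo and J.~Park \cite{JP} compared symplectic and algebraic homology planes with rational double points. Neither result covers the orbifolds that occur here, which have isotropy surfaces of positive genus and arbitrary cyclic singularities.

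\section{Almost contact structures on simply-connected 5-manifolds}\label{sect almost}

Homology and cohomology have integer coefficients unless stated otherwise. Let $M$ be a simply-connected closed oriented 5-manifold. It has an almost contact structure $\xi$ if and only if $W_3(M)=0$, and then $c_1(\xi)$ reduces to $w_2(M)$ modulo $2$, see \cite{Ge}. The group $H^2(M)$ is free abelian. Following \cite{Ha}, we call the divisibility $d\geq0$ of $c_1(\xi)$ the \emph{level} of $\xi$. Thus $M$ is spin if and only if the level is even, and only the level $0$ occurs if $b_2(M)=0$.

By D.~Barden's classification \cite{Ba}, a manifold $M$ with $W_3(M)=0$ is determined up to orientation preserving diffeomorphism by $H_2(M)$ and by whether it is spin. M.~Hamilton \cite[Corollary 10]{Ha} proved, building on \cite{Ba,Ge}, that two almost contact structures of the same level on $M$ become homotopic after applying an orientation preserving diffeomorphism. We use the two results in the following combined form.

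\begin{prop}\label{prop level}
Let $(M,\xi)$ and $(M',\xi')$ be simply-connected closed almost contact 5-manifolds with $H_2(M)\cong H_2(M')$ and equal levels. Then there is a diffeomorphism $\phi\colon M\to M'$ such that $\phi^*\xi'$ is homotopic to $\xi$.
\end{prop}

\section{K-contact structures and Seifert bundles}\label{sect K}

A K-contact structure defines the metric $\eta\otimes\eta+\frac12d\eta(\cdot,\Phi\cdot)$, and the local leaf spaces of the Reeb flow are almost K\"ahler. The scalar curvature $s$ of $M$ and the scalar curvature $s^T$ of the leaf spaces are related by $s=s^T-4$. Moreover, $s^T$ is bounded above by the Hermitian scalar curvature, with equality everywhere exactly in the integrable case \cite{Bl}. The Hermitian scalar curvature is a multiple of the trace of a form representing $c_1^B$, and integration gives
\begin{equation}\label{eq blair}
\int_M(s+4)\,d\mathrm{vol}\leq 2\pi\,\Sc .
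\end{equation}
We call the structure \emph{positive} if $c_1^B$ has a basic representative $\rho$ with $\rho(v,\Phi v)>0$ for all non-zero $v\in\xi$. In this case $\Sc>0$.

The structure is \emph{quasi-regular} if the Reeb flow is a circle action. Then $M$ is a Seifert bundle over a symplectic 4-orbifold $(X,\omega)$ with cyclic local groups, where $\omega$ pulls back to $d\eta$. The singular set of $X$ consists of finitely many points and of embedded symplectic \emph{isotropy surfaces} $D_i$, of genus $g_i$ and multiplicity $m_i\geq2$. The number $\Sc$ is a positive multiple of $c_1(X)\cdot[\omega]$, where $c_1(X)$ is the orbifold Chern class. We need the following computation of Koll\'ar \cite{Ko1,Ko2}, see \cite{Mu1} for the symplectic setting.

\begin{thm}\label{thm seifert}
If $M$ is simply-connected, then $H_1^{orb}(X)=0$, $b_1(X)=0$ and
\[
H_2(M)\cong\Z^{b_2(X)-1}\oplus\bigoplus_i\Z_{m_i}^{2g_i}.
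\]
\end{thm}

The other K-contact structures can be dealt with at once. For Sasakian structures the next lemma is well known, see \cite[Chapter 10]{BG}.

\begin{lem}\label{lem irregular}
If a simply-connected closed 5-manifold has a K-contact structure that is not quasi-regular, then its homology is torsion free.
\end{lem}

\begin{proof}
The closure of the Reeb flow in the isometry group is a torus $T$ of dimension at least two. Choose a generator $R'$ of a circle in $T$ which is close to the Reeb vector field. Then $\eta'=\eta/\eta(R')$ belongs to a $T$-invariant quasi-regular K-contact structure with Reeb vector field $R'$. A second circle in $T$ acts on its quotient $X$ in a Hamiltonian way and preserves each isotropy surface $D_i$.

If the action on $D_i$ is non-trivial, then $D_i$ is a sphere, because the action has fixed points. Otherwise $D_i$ is a component of the fixed point set. For a circle action, the sum of the odd rational Betti numbers of the fixed point set is at most that of the whole space \cite[Chapter III]{Br}. Since $b_1(X)=b_3(X)=0$, the surface $D_i$ is again a sphere. Now apply Theorem \ref{thm seifert}.
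\end{proof}

We shall work on the resolution of $X$ constructed by W.~Chen \cite{Ch}. The underlying space of $X$ has isolated cyclic quotient singularities, and replacing them by their Hirzebruch--Jung chains gives a smooth 4-manifold $\pi\colon Z\to X$. Let $B_j$ be the spheres of these chains, so that $B_j^2=-n_j\leq-2$, and let $C_i$ be the proper transform of $D_i$. We identify homology and cohomology classes on $Z$ and put $w=\pi^*[\omega]$.

\begin{prop}[\cite{Ch}]\label{prop resolution}
There are symplectic forms on $Z$, with a fixed canonical class $K$ and with classes arbitrarily close to $w$, for which the $B_j$ and $C_i$ are symplectic and meet transversely and positively. Moreover,
\begin{equation}\label{eq chern}
H:=\pi^*c_1(X)=-K-\sum_ia_iC_i-\sum_jb_jB_j,
\end{equation}
where $a_i=1-1/m_i$ and $b_j\geq0$.
\end{prop}

Note that $w\cdot B_j=H\cdot B_j=0$ and $w\cdot C_i>0$. The equation $H\cdot B_j=0$ says that $n_jb_j$ is the sum of $n_j-2$ and of the coefficients in \eqref{eq chern} of the surfaces meeting $B_j$. In particular,
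\begin{equation}\label{eq coefficient}
b_j\geq\frac{n_j-2+a_i}{n_j}\geq \frac{a_i}{2}\qquad\text{if $B_j$ meets $C_i$.}
\end{equation}

\section{Symplectic surfaces in rational 4-manifolds}\label{sect surfaces}

A symplectic 4-manifold is \emph{rational} if it is diffeomorphic to $S^2\times S^2$ or to a blow-up of $\CP^2$. In this case $K^2=10-b_2$. We use two consequences of Taubes' work \cite{Ta} and the wall crossing formula \cite{LL}:
\begin{itemize}
\item A closed symplectic 4-manifold with $K\cdot[\omega]<0$ and $b_1=0$ is rational \cite{Liu,OO}.
\item Let $A$ be a class on a rational manifold with $A^2\geq K\cdot A$. Then for every tame almost complex structure $J$, one of the classes $A$ and $K-A$ is a non-negative integral combination of classes of irreducible $J$-holomorphic curves.
\end{itemize}
Part (b) of the next lemma is the symplectic version of a bound of R.~Hartshorne \cite{Har}. The argument with the adjoint class is that of Li and W.~Zhang \cite{LZ}.

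\begin{lem}\label{lem adjoint}
Let $C$ be a connected embedded symplectic surface of genus $g\geq1$ in a rational manifold $(Z,\omega)$. Then:
\begin{enumerate}
\item[(a)] $(K+C)\cdot[\omega]\geq0$.
\item[(b)] $C^2\leq4g+4$, unless $g=1$ and $C^2=9$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $A=K+C$ satisfies $A^2-K\cdot A=2g-2\geq0$, and $K-A=-C$ has negative area. Hence $A$ is a non-negative combination of $J$-holomorphic curves for every tame $J$. This proves (a).

For (b), blow down symplectic $(-1)$-spheres disjoint from $C$ until none is left. This changes neither $g$ nor $C^2$. Choose $J$ generic among the tame structures for which $C$ is holomorphic. Every irreducible curve $\Gamma\neq C$ then has non-negative index, so $\Gamma^2\geq K\cdot\Gamma$. If $\Gamma^2<0$, the adjunction inequality shows that $\Gamma$ is an embedded $(-1)$-sphere. It meets $C$, and therefore $A\cdot\Gamma=C\cdot\Gamma-1\geq0$. If $\Gamma^2\geq0$, then $A\cdot\Gamma\geq0$ by positivity of intersections. Finally, $A\cdot C=2g-2\geq0$. So $A$ is non-negative on each of its own components, and
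\[
0\leq A^2=K^2+4g-4-C^2 .
\]
If $b_2\geq2$, this gives $C^2\leq4g+4$. Otherwise $C$ is a surface of some degree $n\geq3$ in $\CP^2$, and $4g+4-C^2=(n-2)(n-4)$ is negative only for $n=3$.
\end{proof}

\section{Restrictions on the second homology}\label{sect homology}

In this section $M$ is a simply-connected closed K-contact 5-manifold. If the structure is quasi-regular, we use the notation of Section \ref{sect K}.

\begin{thm}\label{thm one surface}
If $\Sc\geq0$, then the torsion subgroup of $H_2(M)$ is $\Z_m^{2g}$ for some $m,g\geq1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem irregular} we may assume that the structure is quasi-regular. By Theorem \ref{thm seifert} it suffices to show that at most one isotropy surface has positive genus.

Suppose first that $c_1(X)=0$ in real cohomology. Since $H_1^{orb}(X)=0$, the group $H^2_{orb}(X;\Z)$ is torsion free, so the orbifold canonical bundle is trivial. All local groups then lie in $SU(2)$, and there are no isotropy surfaces.

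If $c_1(X)\neq0$, we can add a small closed 2-form to $\omega$ so that $c_1(X)\cdot[\omega]>0$. This does not change $c_1(X)$. Apply Proposition \ref{prop resolution} to the new form. Then
\[
\Bigl(K+\sum_i a_iC_i\Bigr)\cdot w=-H\cdot w<0 .
\]
In particular $K\cdot w<0$. Since $b_1(Z)=b_1(X)=0$, the manifold $Z$ is rational. Suppose that $C_1$ and $C_2$ both have positive genus. Lemma \ref{lem adjoint}(a) applies to symplectic classes converging to $w$. Since $a_i\geq\frac12$, we get
\[
0\leq(2K+C_1+C_2)\cdot w\leq2\Bigl(K+\sum_ia_iC_i\Bigr)\cdot w<0,
\]
which is a contradiction.
\end{proof}

For Sasakian structures the next theorem is due to Koll\'ar \cite{Ko1}.

\begin{thm}\label{thm kollar}
Suppose that the K-contact structure is positive, or that $\Sc\geq0$ and $c_1(\xi)=0$. Then the torsion subgroup of $H_2(M)$ belongs to Koll\'ar's list. If $b_2(M)=0$, it is not $\Z_m^2$ with $m$ divisible by $30$.
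\end{thm}

\begin{proof}
We may assume that the torsion subgroup is non-trivial. Then the structure is quasi-regular, and the previous proof shows that $c_1(X)\neq0$ and that there is exactly one isotropy surface of positive genus. Let $g$ be its genus, $m$ its multiplicity and $C$ its proper transform.

We claim that $X$ has a symplectic form whose class is its own first Chern class. In the positive case, $\rho$ descends to such a form, since it tames $\Phi$. If $c_1(\xi)=0$, the Gysin sequence shows that $c_1(X)$ is a real multiple of $[\omega]$, and the factor is positive because $\Sc\geq0$ and $c_1(X)\neq0$. We resolve $X$ using this form, so that $w=H$. As before, $Z$ is rational.

Write \eqref{eq chern} as $H=-K-(1-1/m)C-\Delta$, where $\Delta$ is a non-negative combination of the other surfaces. The adjunction formula gives
\begin{equation}\label{eq main}
0<H\cdot C=\frac{C^2}{m}-(2g-2)-\Delta\cdot C,\qquad \Delta\cdot C\geq0 .
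\end{equation}
If $g\geq2$, Lemma \ref{lem adjoint}(b) implies $m(g-1)<2g+2$. This leaves $m=2$ with $g$ arbitrary, $m=3$ with $g\leq4$, and $m\in\{4,5\}$ with $g=2$. Together with the case $g=1$, these are the groups in Koll\'ar's list.

Now suppose that $b_2(M)=0$, $g=1$ and $30\mid m$. We derive a contradiction in three steps.

\emph{Step 1: $C$ is the only surface $C_i$, and it is disjoint from the $B_j$.}
By \eqref{eq main} and Lemma \ref{lem adjoint}(b) we have $0<C^2\leq9$ and $\Delta\cdot C<\frac3{10}$. Another surface $C_i$ has coefficient at least $\frac12$ in $\Delta$. A sphere $B_j$ meeting $C$ has coefficient at least $\frac{29}{60}$ by \eqref{eq coefficient}. Hence $C$ is disjoint from all the other surfaces. Since $b_2(X)=1$, the orthogonal complement of the $B_j$ is spanned by $w$, and $C$ is a positive multiple of $w$. Every $C_i$ has $w\cdot C_i>0$, so there is no other $C_i$.

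\emph{Step 2: $C=-K$.}
The class $K+C$ is orthogonal to $C$, hence equal to $\sum x_jB_j$ with $x_j\in\Q$. It has intersection number $n_j-2\geq0$ with each $B_j$. The intersection matrix of the $B_j$ is negative definite with non-negative entries off the diagonal, so all $x_j\leq0$. Lemma \ref{lem adjoint}(a) now forces $K+C=0$. It follows that all $n_j=2$. The lattice $R$ spanned by the $B_j$ is therefore a sum of root lattices of type $A$, and its rank is $b_2(Z)-1=9-C^2$.

\emph{Step 3: The lattice $R$ does not exist.}
Since $H_1(Z)=0$, the first homology of the complement of $C\cup\bigcup B_j$ is generated by the meridians, with relations given by $H_2(Z)$. We obtain $H_1^{orb}(X)$ from it by killing $m$ times the meridian of $C$. The vanishing of $H_1^{orb}(X)$ thus means that
\[
H_2(Z)\longrightarrow\Z_m\oplus\bigoplus_j\Z,\qquad A\longmapsto\bigl(A\cdot C,\,(A\cdot B_j)_j\bigr)
\]
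is surjective. Consequently $R$ is a primitive sublattice, and the generator $h$ of $R^\perp$ has $h\cdot C$ prime to $m$. As $H_2(Z)$ is unimodular, $h^2=|\det R|$. Write $C=th$. Then $th^2$ is prime to $30$, and so is $C^2=t^2h^2$. Hence $C^2$ equals $1$ or $7$, and $|\det R|=C^2$. In the first case $R$ has rank $8$ and determinant $1$. In the second case it has rank $2$ and determinant $7$. Both are impossible, because $A_n$ has determinant $n+1$ up to sign.
\end{proof}

\section{The construction of Sasakian structures}\label{sect construct}

We now construct Seifert bundles of prescribed level. The method is to choose the Euler class on a line parallel to the canonical class, as Hamilton \cite[Section 8]{Ha} did for circle bundles over symplectic 4-manifolds.

\begin{defn}
Let $Y$ be a smooth projective rational surface with $b_2(Y)=k+1$. An \emph{admissible orbifold} over $Y$ is given by smooth connected curves $D_i$ with normal crossings and $D_i^2>0$, together with pairwise coprime multiplicities $m_i\geq2$, such that no prime factor of $m_i$ divides the class of $D_i$. We put
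\[
N=\prod_i m_i,\qquad \Lambda=H^2(Y)+\sum_i\Z\,\frac{D_i}{m_i},\qquad c=-K_Y-\sum_i\Bigl(1-\frac1{m_i}\Bigr)D_i .
\]
\end{defn}

The group $\Lambda/H^2(Y)$ is cyclic of order $N$ and is generated by $c$. This has two consequences. First, $c$ is primitive in $\Lambda$ as soon as the integral class $Nc$ is not divisible by any prime that does not divide $N$. Second, if $c$ is primitive, then $\Lambda$ has a basis $c,v_1,\dots,v_k$ with all $v_i\in H^2(Y)$.

\begin{lem}\label{lem bundle}
Suppose that $c$ is primitive. Let $v$ be a primitive integral combination of $v_1,\dots,v_k$, and let $u,d$ be integers with $\gcd(u,dN)=1$ such that $e=uc+dv$ is ample. Then the Seifert bundle with Euler class $e$ is a simply-connected Sasakian 5-manifold $M$ of level $|d|$ with
\[
H_2(M)\cong\Z^k\oplus\bigoplus_i\Z_{m_i}^{2g(D_i)} .
\]
The number $\Sc$ has the sign of $c\cdot e$.
\end{lem}

\begin{proof}
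Denote the orbifold by $X$. The conditions on the $m_i$ imply that intersection with the $D_i$ maps $H_2(Y)$ onto $\bigoplus\Z_{m_i}$, so $H_1^{orb}(X)=0$. By a theorem of M.~Nori \cite[Proposition 3.27]{No}, the complement of a normal crossing union of smooth curves of positive self-intersection in a simply-connected projective surface has abelian fundamental group. Hence $\pi_1^{orb}(X)$ is trivial.

The orbifold line bundles on $X$ are classified by $H^2_{orb}(X;\Z)=\Lambda$, and $c_1(X)=c$. Since $u$ is prime to $N$, the class $e$ generates $\Lambda/H^2(Y)$. This says that the local groups act faithfully on the fibres, so the circle bundle $M$ is a manifold. Since $e$ is ample, a connection whose curvature is an orbifold K\"ahler form makes $M$ Sasakian \cite[Chapter 7]{BG}, and $\Sc$ has the sign of $c\cdot e$.

The class $e$ is primitive because $\gcd(u,d)=1$. The homotopy sequence of the bundle shows that $M$ is simply-connected, and Theorem \ref{thm seifert} gives $H_2(M)$. By the Gysin sequence, $H^2(M)=\Lambda/\Z e$, and $c_1(\xi)$ is the image of $c$. This image lies in the direct summand $(\Z c\oplus\Z v)/\Z e$, which is identified with $\Z$ by $xc+yv\mapsto dx-uy$. Its divisibility is therefore $|d|$.
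\end{proof}

Let $k\geq1$, let $m_1,\dots,m_r\geq2$ be pairwise coprime and let $g_1,\dots,g_r\geq1$, where $r=0$ is allowed. We define an admissible orbifold $X_0$ as follows.

If $k=1$ and there is an index $i$ for which $m_i$ and $g_i$ are both even, let $Y=\CP^1\times\CP^1$. In all other cases let $Y$ be the blow-up of $\CP^2$ in $k$ distinct points, with line class $\ell$ and exceptional classes $E_1,\dots,E_k$. Put
\[
C(g)=\begin{cases}(2,g+1)&\text{on }\CP^1\times\CP^1,\\
(g+2)\ell-gE_1&\text{on the blow-up with }k=1,\\
(g+2)\ell-gE_1-E_2&\text{if }k\geq2.\end{cases}
\]
These classes are base point free and have positive square. By Bertini's theorem and adjunction, a general member is a smooth connected curve of genus $g$. There is a ruling of $Y$ whose fibre class $f$ satisfies $C(g)\cdot f=2$, so no odd prime divides $C(g)$. The class is divisible by $2$ only for odd $g$ in the first case and for even $g$ in the second case. At most one $m_i$ is even. By our choice of $Y$, general curves in the classes $C(g_i)$, with multiplicities $m_i$, therefore define an admissible orbifold $X_0$.

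\begin{thm}\label{thm all levels}
Let $M$ be a simply-connected closed 5-manifold with
\[
H_2(M)\cong\Z^k\oplus\bigoplus_{i=1}^r\Z_{m_i}^{2g_i},
\]
where $k\geq1$ and the $m_i$ are pairwise coprime. Then every almost contact structure on $M$ is homotopic to a Sasakian structure.
\end{thm}

\begin{proof}
By Proposition \ref{prop level} it suffices to construct a Sasakian manifold with this homology and any given level $d\geq0$. We add rational curves to $X_0$, which do not contribute to $H_2$, so that $-c$ becomes ample and primitive.

Consider the classes $(1,1)$ and $(1,2)$ on $\CP^1\times\CP^1$, or the classes $\ell$ and $2\ell-E_i$ on the blow-up. They are primitive and base point free, they have positive square, and their general members are smooth rational curves. Their sum is ample, and they are not all proportional. Add sufficiently many general members of each class to $X_0$, with distinct prime multiplicities not dividing the $m_i$. The new curves have coefficients at least $\frac12$ in $-c$, so we obtain an admissible orbifold, with invariants $N'$ and $c'$, for which $-c'$ is ample.

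Choose one more general curve $D$ in one of these classes, not proportional to $c'$. The element $N'c'\wedge D$ of $\bigwedge^2H^2(Y)$ is non-zero. Let $p\geq2$ be an integer which is prime to $N'$ and divisible by each prime that divides this element but not $N'$. Give $D$ the multiplicity $p$. The resulting orbifold is admissible, with $N=pN'$ and $c=c'-(1-1/p)D$, and $-c$ is still ample. We have
\[
Nc\wedge D=p\,(N'c'\wedge D).
\]
By the choice of $p$, every prime dividing $Nc$ divides $N$. Hence $c$ is primitive.

For $d=0$ apply Lemma \ref{lem bundle} to $e=-c$. For $d\geq1$ apply it to $e=-uc+dv_1$, where $u$ is prime to $dN$ and so large that $e$ is ample.
\end{proof}

If the torsion has the form allowed by Theorem \ref{thm one surface}, we can instead arrange positive total curvature.

\begin{thm}\label{thm positive}
Let $M$ be a simply-connected closed 5-manifold with $W_3(M)=0$ and $H_2(M)\cong\Z^k\oplus\Z_m^{2g}$, where $k\geq1$. Then $M$ has a Sasakian structure with $\Sc>0$. If $k\geq2$, there is one in every homotopy class of almost contact structures with $c_1\neq0$.
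\end{thm}

\begin{proof}
We use $X_0$ itself, with a single curve in the class $C(g)$, or with no curve if $m=1$. Then $N=m$ and $mc=-mK_Y-(m-1)C(g)$.

We first check that $c$ is primitive. If $k\geq2$, this follows from $mc\cdot E_2=1$. If $k=1$, then $mc\cdot f=2$, so it remains to exclude that $m$ is odd and $mc$ is divisible by $2$. But for odd $m$ the surface $Y$ is the blow-up of $\CP^2$, and $mc\equiv K_Y\not\equiv0\bmod2$.

The class $f$ lies in the closure of the ample cone, and $c\cdot f=2/m>0$. Hence the ample classes $e$ with $c\cdot e>0$ form a non-empty open cone $\mathcal U$. It remains to find suitable classes $uc+dv$ in $\mathcal U$ and to apply Lemma \ref{lem bundle}.

Let $k\geq2$ and fix $d\geq1$. Every non-empty open cone in the span of $v_1,\dots,v_k$ contains arbitrarily long primitive vectors $v$. We can therefore choose $v$ such that $uc+dv\in\mathcal U$ for all $u$ in an interval of length greater than $dm$. This interval contains an integer prime to $dm$. So every non-zero level occurs, and Proposition \ref{prop level} gives the claim.

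Let $k=1$. If $|d|$ is large and $d$ has the appropriate sign, then $uc+dv_1\in\mathcal U$ for all $u$ in an interval of length greater than $6m$. Take $|d|$ to be a power of $2$ or a power of $3$, and take $u$ prime to $6m$. This gives an even and an odd level, hence both the spin and the non-spin manifold.
\end{proof}

\section{Applications}

For rational homology spheres we use the existence part of Koll\'ar's theorem \cite{Ko1}, see also \cite[Theorem 10.2.19]{BG}: every group in Koll\'ar's list, except for $\Z_m^2$ with $30\mid m$, is the second homology of a simply-connected positive Sasakian 5-manifold.

\begin{cor}\label{cor list}
For a simply-connected closed 5-manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ has a K-contact structure with $\Sc\geq0$.
\item $M$ has a Sasakian structure with $\Sc>0$.
\item $W_3(M)=0$ and $H_2(M)\cong\Z^k\oplus\Z_m^{2g}$ for some $k\geq 0$ and $m,g\geq1$. If $k=0$, then this group belongs to Koll\'ar's list and is not $\Z_m^2$ with $m$ divisible by $30$.
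\end{enumerate}
\end{cor}

\begin{proof}
Clearly (2) implies (1). Theorems \ref{thm one surface} and \ref{thm kollar} show that (1) implies (3), because $c_1(\xi)=0$ if $k=0$. Finally, (3) implies (2) by Theorem \ref{thm positive} if $k\geq1$, and by the theorems of Koll\'ar and Barden if $k=0$.
\end{proof}

\begin{cor}\label{cor homotopy}
On a simply-connected closed 5-manifold, every K-contact structure with $\Sc\geq0$ is homotopic, as an almost contact structure, to a Sasakian structure.
\end{cor}

\begin{proof}
The manifold satisfies (3) in Corollary \ref{cor list}. If $k\geq1$, apply Theorem \ref{thm all levels}. If $k=0$, the manifold is Sasakian and has only one level, so Proposition \ref{prop level} applies.
\end{proof}

With inequality \eqref{eq blair} we get a Riemannian statement.

\begin{cor}
A simply-connected closed 5-manifold with a K-contact metric of average scalar curvature at least $-4$ admits a Sasakian structure. In particular, this holds if the K-contact metric has non-negative scalar curvature.
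\end{cor}

The sign of $\Sc$ can also depend on the homotopy class. Theorems \ref{thm kollar}, \ref{thm all levels} and \ref{thm positive} combine to give:

\begin{cor}\label{cor levels}
Let $M$ be a simply-connected closed 5-manifold with $H_2(M)\cong\Z^k\oplus\Z_m^{2g}$, where $k\geq2$ and $\Z_m^{2g}$ does not belong to Koll\'ar's list. Every homotopy class of almost contact structures on $M$ contains a Sasakian structure. It contains a K-contact structure with $\Sc\geq0$ if and only if its first Chern class is non-zero.
\end{cor}

\begin{ex}
The spin manifold with $H_2=\Z^2\oplus\Z_7^4$ has a Sasakian structure with $\Sc>0$ on every positive even level, but no K-contact structure with $\Sc\geq0$ on level $0$. The spin manifold with $H_2=\Z\oplus\Z_2^2\oplus\Z_3^4$ is Sasakian on every even level, but all its K-contact metrics have average scalar curvature less than $-4$. The same bound holds for every K-contact metric on the non-Sasakian manifold of \cite{Mu2}.
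\end{ex}

\begin{rem}
Corollary \ref{cor homotopy} concerns the homotopy class of the almost contact structure. We do not prove that the contact structure itself is isotopic to a Sasakian one. Moreover, if $k\geq1$, we control the sign of $\Sc$ for the Sasakian representative only when $k\geq2$ and $c_1\neq0$. Which levels carry a structure with $\Sc\geq0$ for $k=1$ is not decided by our arguments.
\end{rem}

\end{document}
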